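\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{The Polarizing Random Walk Generators Are Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polarizing random walk framework \cite{CHHL,CGLLS} converts Fourier bounds on a restriction-closed class into a pseudorandom generator (PRG). We prove that, given bounds at all levels, its seed lengths are optimal up to a constant factor. Let $h=b^2\log(b\log(n)/\eps)\le n^{0.9}$. If the $L_1$ Fourier mass at each level $k$ is at most $b^k$, then error $\eps$ can require seed length $\Omega(h\log n)$. If only the absolute Fourier sums $M_k$ are at most $b^k$, it can require $\Omega(h\log^2 n)$. Both bounds match the known generators for all $\eps\ge1/\mathrm{poly}(n)$, and both hold for non-explicit hitting sets. They hold for bounded functions once $b$ exceeds a constant, and for Boolean functions once $b\ge4\sqrt{\log n}$.

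We also show that the generator of \cite{CGLLS} from a single bound on $M_k$ is optimal up to one factor of $\log n$ for every $k\ge3$, and that a bound on $M_2$ gives no sublinear seed. Both questions about the framework posed at the end of \cite{CGLLS} therefore have negative answers. The proofs rest on a random parity sketch with logarithmically many scales, only a constant number of which matter under any given restriction.
\end{abstract}

\section{Introduction}

Most unconditional pseudorandom generators are designed for one model of computation. A few need only an analytic property of the model, and so apply to many models at once. For a generator of the second kind there is a sharp question to ask: does it extract all the pseudorandomness that the property implies? We answer this question for the generators that are based on Fourier bounds.

We call a function $f\colon\pmo^n\to[0,1]$ a \emph{test}, and call it \emph{Boolean} if its values lie in $\{0,1\}$. Using the range $\pmo$ instead changes only constants.

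\begin{definition}
Let $\cF$ be a class of tests. A map $G\colon\pmo^s\to\pmo^n$ is a \emph{PRG} for $\cF$ with error $\eps$ and seed length $s$ if $|\E[f\circ G]-\E[f]|\le\eps$ for every $f\in\cF$, where inputs are uniform. A set $X\subseteq\pmo^n$ is an \emph{$\eps$-hitting set} for $\cF$ if no $f\in\cF$ with $\E[f]>\eps$ vanishes on $X$.
\end{definition}

The image of a PRG with error $\eps$ is an $\eps$-hitting set, and so is the image of a weighted PRG in the sense of \cite{BCG}. A lower bound on $\log|X|$ is thus a lower bound on the seed length of all three objects.

\subsection{Generators from Polarizing Random Walks}

Two measures of the $k$-th Fourier level of $f$ are in use:
\[
L_{1,k}(f)=\sum_{|S|=k}|\hat f(S)|,
\qquad
M_k(f)=\max_{x\in\pmo^n}\Bigl|\sum_{|S|=k}\hat f(S)x^S\Bigr|\ \le\ L_{1,k}(f).
\]
Each hypothesis on these quantities has a largest restriction-closed class that satisfies it. We write
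\begin{itemize}
\item $\cL(b)$ for the tests all of whose restrictions have $L_{1,k}\le b^k$ for every $k\ge1$;
\item $\cM(b)$ for the tests all of whose restrictions have $M_k\le b^k$ for every $k\ge1$;
\item $\cM_k(b)$ for the tests all of whose restrictions have $M_k\le b^k$ for the one given $k$.
\end{itemize}
Thus $\cL(b)\subseteq\cM(b)\subseteq\cM_k(b)$. With $b=\mathrm{polylog}(n)$, the class $\cL(b)$ contains $\mathbf{AC}^0$ circuits \cite{Tal} and constant-width read-once branching programs in any variable order \cite{CHRT}.

Chattopadhyay, Hatami, Hosseini, and Lovett \cite{CHHL} fooled $\cL(b)$ by a random walk in $[-1,1]^n$. The walk takes about $b^2\log(n/\eps)$ short steps and uses a fresh seed for each. Chattopadhyay, Hatami, Lovett, and Tal \cite{CHLT} showed that a bound on $L_{1,2}$ alone gives a generator, with polynomial dependence on $1/\eps$. Chattopadhyay, Gaitonde, Lee, Lovett, and Shetty \cite{CGLLS} then fooled $\cM_k(b)$ for every $k\ge3$.

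This last generator has recently found its main application. Chattopadhyay, Hatami, Lee, Lovett, Tal, and Viola \cite{CHLLTV} proved exponentially small correlation bounds for polynomials and deduced that Boolean-valued polynomials of degree $d$ over any field lie in $\cM(O(d))$. The random walk then fools them with seed length $d^2\,\mathrm{polylog}(n/\eps)$.

The seed lengths of these generators are governed by the parameters
\[
h=b^2\log\frac{b\log n}{\eps},
\qquad
h_k=k\Bigl(\frac{b^k\log n}{\eps}\Bigr)^{2/(k-2)}.
\]
For $\eps\ge1/\mathrm{poly}(n)$ they are $O(h\log n)$ for $\cL(b)$, $O(h\log^2n)$ for $\cM(b)$, and $O(h_k\log^2n)$ for $\cM_k(b)$; see Theorem~\ref{thm:upper}.

\subsection{Our Contribution}

The analysis behind these bounds looks wasteful. It never reuses randomness between steps, and it adds up the errors of all steps. One could therefore hope for seed length $O(b^2\log n)$ at constant error, or for $o(\log^2n)$ at constant $b$ and error $1/n$. In the same spirit, \cite[Section~7]{CGLLS} asks two questions. Do bounds on $M_1,\dots,M_k$ give the shorter seed that $L_1$ bounds give? Does a bound on $M_2$ give a generator, as a bound on $L_{1,2}$ does?

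We rule out all of these improvements. In the following theorems, $C$ is a sufficiently large absolute constant and
\begin{equation}\label{eq:range}
n\ge C,\qquad b\ge C,\qquad 0<\eps\le1/32 .
\end{equation}
All constants hidden by $\Omega(\cdot)$ are absolute.

\begin{theorem}\label{thm:L}
If $h\le n^{0.9}$, then every $\eps$-hitting set $X$ for $\cL(b)$ satisfies
\[
\log|X|=\Omega\Bigl(b^2\cdot\log\frac{b\log n}{\eps}\cdot\log n\Bigr).
\]
If $b\ge4\sqrt{\log n}$, the same holds for the Boolean members of $\cL(b)$.
\end{theorem}

\begin{theorem}\label{thm:M}
If $h\le n^{0.9}$, then every $\eps$-hitting set $X$ for $\cM(b)$ satisfies
\[
\log|X|=\Omega\Bigl(b^2\cdot\log\frac{b\log n}{\eps}\cdot\log^2 n\Bigr).
\]
If $b\ge4\sqrt{\log n}$, the same holds for the Boolean members of $\cM(b)$.
\end{theorem}

\begin{theorem}\label{thm:single}
Let $X$ be an $\eps$-hitting set for $\cM_k(b)$.
\begin{enumerate}
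\item If $k=2$, then $\log|X|>n/10$.
\item If $k\ge3$ and $h_k\le n^{0.9}$, then $\log|X|=\Omega(h_k\log n)$.
\end{enumerate}
If $b\ge4\sqrt{\log n}$, the same holds for the Boolean members of $\cM_k(b)$.
\end{theorem}

For $\eps\ge1/\mathrm{poly}(n)$, the comparison with the known generators is as follows.
\begin{center}
\begin{tabular}{l|l|l}
Hypothesis on all restrictions & Known seed length & Our lower bound\\\hline
$L_{1,k}\le b^k$ for all $k$ & $O(h\log n)$ \cite{CHHL} & $\Omega(h\log n)$\\
$M_k\le b^k$ for all $k$ & $O(h\log^2n)$ \cite{CGLLS} & $\Omega(h\log^2n)$\\
$M_k\le b^k$ for one $k\ge3$ & $O(h_k\log^2n)$ \cite{CGLLS} & $\Omega(h_k\log n)$\\
$M_2\le b^2$ & $n$ & $\Omega(n)$
\end{tabular}
\end{center}
The lower bounds assume nothing about the form of the generator. We point out three consequences.

\begin{enumerate}
\item \textbf{Every factor in the bound of \cite{CHHL} is needed.} For constant $b$, the optimal seed length for $\cL(b)$ is $\Theta(\log n\log\log n)$ at constant error and $\Theta(\log^2n)$ at error $1/n$. An argument that beats $\log^2n$ at error $1/n$ must therefore use more than boundedness, Fourier growth and closure under restrictions. Allowing weights does not help.

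\item \textbf{Bounds on $M_k$ are strictly less useful than bounds on $L_{1,k}$.} Theorem~\ref{thm:M} shows that they cost an extra factor of $\log n$, even when they hold at every level. Theorem~\ref{thm:single} shows that at level two the gap is between polylogarithmic and linear seed length. This answers both questions of \cite{CGLLS}.

\item \textbf{The Fourier bounds of \cite{CHLLTV} have been fully used.} The estimates $M_k\le O(d)^k$ imply seed length $\Theta(d^2\log(d\log(n)/\eps)\log^2n)$ and nothing smaller. Even the stronger estimates $L_{1,k}\le O(d)^k$ would, on their own, save exactly one factor of $\log n$.
\end{enumerate}

\subsection{Overview of Our Approach}

Given a small set $X$, we must find a test that vanishes on $X$, has a large mean, and obeys the Fourier bounds under every restriction. By Parseval's identity, any test that reads $b^2$ variables is in $\cL(b)$. This gives $\log|X|=\Omega(b^2)$. Our task is to let a test read far more than $b^2$ bits at the same Fourier cost.

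\paragraph{Many scales for the price of one.}
We let the test read $W$ random parities at each of $T=\Theta(\log n)$ geometrically decreasing densities. Fix a restriction. A parity that is too sparse is likely to contain no free variable, so it becomes constant. A parity that is too dense contains many free variables, so it affects only high Fourier levels, where the allowance $b^k$ is generous. Only $O(1)$ scales lie in between. The test sees $WT$ bits, but its Fourier growth is that of a function of $O(W)$ bits. For a fixed choice of parities some restrictions are bad, so we average the test over this choice. At the end we round the average to a Boolean function.

\paragraph{The logarithm inside $h$.}
As the function of the parities, we take the normalized distance to the image of $X$, multiplied by $O(\eps)$. Each parity changes it by only $O(\eps/(WT))$. The sum $\sum_{k\ge1}b^{-k}L_{1,k}$ is then $\frac{O(\eps)}{bT}e^{O(W/b^2)}$. This allows $W\approx b^2\log(bT/\eps)$ and proves Theorem~\ref{thm:L}.

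\paragraph{A second factor of $\log n$.}
To bound $M_k$, it is enough to bound the multilinear extension on a complex polydisc. We replace each parity by a block of $K=n^{\Omega(1)}$ parities, viewed as a unit vector in $\mathbb C^K$. The test is a quadratic form in the tensor product of these vectors. On the polydisc a block costs about as much as one parity did. However, it multiplies the dimension by $K$ instead of $2$. A dimension count then proves Theorem~\ref{thm:M}.

\paragraph{A single level.}
Lasry--Lions regularization turns a Lipschitz function on Euclidean space into a nearby function with bounded Hessian, with no dependence on the dimension. Applied to the distance from $X$, it gives a test with $M_2=O(1)$. Applied after the parities, it gives $M_k=O(W/k)^{(k-2)/2}/T$. This is the source of the exponent $2/(k-2)$.

\subsection{Other Related Work}

The only earlier lower bounds that we know for these classes are the elementary ones, such as $\Omega(b^2)$ from juntas and $\Omega(\log n)$ from parities. The closest result in spirit is due to Hoza, Pyne, and Vadhan \cite{HPV}. They prove a $\widetilde\Omega(\log n\log(1/\eps))$ lower bound on PRGs for unbounded-width permutation branching programs with one accepting state. In their setting, hitting sets can have shorter seeds.

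Our results do not limit generators that use more about the class. For example, the seed length of \cite{RSV} for branching programs is nearly linear in the Fourier growth parameter, and \cite{Viola} fools $\mathbb F_2$-polynomials of constant degree with logarithmic seed length.

Several of our tools come from other areas. Random parities at geometric densities were used to estimate Hamming distance in \cite{KOR}. Our unit vectors are phase states, as in quantum fingerprinting \cite{BCWW}. The enlargement of a subspace by local operators appears in \cite{OW,EH}, and the matching Lipschitz condition is that of \cite{DMTL}. The regularization in Section~\ref{sec:single} is due to Lasry and Lions \cite{LL}. We prove what we need about each, and no background in quantum computation is required.

\section{Preliminaries}

Logarithms are to base $2$. We assume \eqref{eq:range} throughout.

\subsection{Fourier Analysis}

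We identify $f\colon\pmo^n\to\mathbb R$ with the multilinear polynomial $\sum_S\hat f(S)x^S$, and evaluate it at complex points as well. Its part of degree $k$ is $f_k$, and $f_{\ge2}=\sum_{k\ge2}f_k$. Both $L_{1,k}$ and $M_k$ are seminorms. A \emph{restriction} $R=(J,y)$ leaves the variables in $J$ \emph{free} and fixes the others to $y\in\pmo^{[n]\setminus J}$. The restricted function is $f_R$.

Since $f_k(x)$ is the coefficient of $\zeta^k$ in $f(\zeta x)$, Cauchy's estimate gives, for $k\ge1$ and $\rho>0$,
\begin{equation}\label{eq:cauchy}
M_k(f)\le\rho^{-k}\max_{z\in\mathbb C^n,\ \|z\|_\infty\le\rho}|f(z)-f(0)|.
\end{equation}

\begin{fact}\label{fact:far}
Let $m\ge32$, and let $Z\subseteq\pmo^m$ be nonempty with $\log|Z|\le m/10$. Then at least half of the points of $\pmo^m$ have Hamming distance more than $m/4$ from $Z$.
\end{fact}

Indeed, by Hoeffding's inequality the other points have density at most $2^{m/10}e^{-m/8}\le1/2$.

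\subsection{Generators and Hitting Sets}

We quote the following upper bounds only for comparison.

\begin{theorem}[{\cite[Theorem~4.3]{CGLLS}}]\label{thm:upper}
Let $k\ge3$ and $\eps\ge1/\mathrm{poly}(n)$. Let $\cF$ be a restriction-closed class of Boolean functions, each with $M_k\le b^k$. Then $\cF$ has an explicit PRG with error $\eps$ and seed length $O(h_k\log^2n)$. If also $L_{1,i}\le b^i$ on $\cF$ for all $1\le i<k$, the seed length is
\[
O\Bigl(\frac{h_k}{k}\cdot\log\frac{kb\log n}{\eps}\cdot\log n\Bigr).
\]
\end{theorem}

For $k=\Theta(\log(b\log(n)/\eps))$ we have $h_k=\Theta(h)$. This gives the seed lengths $O(h\log^2n)$ and $O(h\log n)$, the second of which is the bound of \cite{CHHL}. The proof uses only that the functions are bounded, so the theorem also applies to real-valued tests.

Our tests will be real-valued at first. The next lemma makes them Boolean.

\begin{lemma}\label{lem:round}
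Let $\eps\ge2^{-n}$, and let $g$ be a test with $\E[g]\ge2\eps$. There is a Boolean test $f$ that vanishes wherever $g$ does, has $\E[f]>\eps$, and satisfies
\[
L_{1,k}((f-g)_R)\le(2\sqrt{\log n})^k
\]
for every restriction $R$ and every $k\ge1$.
\end{lemma}

\begin{proof}
Set $f(x)=1$ with probability $g(x)$, independently for each $x$. The mean of $f$ lies in $[0,1]$ and has expectation at least $2\eps$. So it exceeds $\eps$ with probability at least $\eps$.

Consider a restriction with $m\ge4\log n$ free variables. Each Fourier coefficient of $(f-g)_R$ is an average of $2^m$ independent centered variables, each confined to an interval of length $1$. By Hoeffding's inequality, its absolute value exceeds $2^{-m/4}$ with probability at most $2\exp(-2\cdot2^{m/2})\le2e^{-2n^2}$. There are $4^n$ pairs consisting of a restriction and a subset of its free variables, and $4^n\cdot2e^{-2n^2}<2^{-n}$. Hence some outcome has $\E[f]>\eps$ and none of these large coefficients. Fix such an outcome.

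For $m\ge4\log n$, we have $\binom mk6^{-k}\le(7/6)^m\le2^{m/4}$, and so
\[
L_{1,k}((f-g)_R)\le\binom mk2^{-m/4}\le6^k\le(2\sqrt{\log n})^k .
\]
For $m<4\log n$, Cauchy--Schwarz and Parseval give $L_{1,k}((f-g)_R)\le\binom mk^{1/2}\le(2\sqrt{\log n})^k$.
\end{proof}

Say that a test $g$ \emph{avoids} $X$ if $g=0$ on $X$ and $\E[g]\ge1/16$. All of our lower bounds use the following criterion.

\begin{lemma}\label{lem:criterion}
Let $\eps\ge2^{-n}$, and let $\cF$ be one of $\cL(b)$, $\cM(b)$, $\cM_k(b)$. Suppose that $g$ avoids $X$, and that $32\eps g$ satisfies the inequalities defining $\cF$ with their right-hand sides halved. Then $X$ is not an $\eps$-hitting set for $\cF$. If $b\ge4\sqrt{\log n}$, it is not one for the Boolean members of $\cF$ either.
\end{lemma}

\begin{proof}
The test $32\eps g$ lies in $\cF$, vanishes on $X$, and has mean at least $2\eps$. For the Boolean claim, apply Lemma~\ref{lem:round} to this test. Under any restriction, rounding increases $L_{1,j}$ and $M_j$ by at most $(b/2)^j\le b^j/2$ for each $j\ge1$.
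\end{proof}

Each class contains the constant $1$, so from now on we assume that $X$ is nonempty.

\section{A Parity Sketch with Many Scales}\label{sec:sketch}

Set $T=\lfloor(\log n)/50\rfloor$, so that $T\ge(\log n)/100$.

\begin{definition}
Let $1\le W\le n^{0.95}$ be an integer. The \emph{sketch of width $W$} has $WT$ \emph{rows}, with $W$ rows at each \emph{scale} $t\in[T]$. We write $t(r)$ for the scale of row $r$ and put $p_r=2^{-t(r)-1}/W$, so that $\sum_rp_r\le1/2$. Independently for each $j\in[n]$, place $j$ in at most one row, choosing row $r$ with probability $p_r$. Let $B_r$ be the set of coordinates in row $r$. The sketch is the random map
\[
A\colon\pmo^n\to\pmo^{WT},\qquad A(x)_r=\prod_{j\in B_r}x_j .
\]
\end{definition}

For a restriction $R=(J,y)$, let $N_r=|B_r\cap J|$. Call row $r$ \emph{live} if $N_r\ge1$ and \emph{dead} otherwise. Define
\[
Y_r=\begin{cases}4^{1-N_r}&\text{if $r$ is live},\\0&\text{if $r$ is dead}.\end{cases}
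\]
Then $0\le Y_r\le1$. For $0<\rho\le1/4$ and live $r$,
\begin{equation}\label{eq:Y}
\rho^{N_r}\le\rho Y_r,\qquad\rho^{2N_r}\le\rho^2Y_r .
\end{equation}

The main result of this section says that the variables $Y_r$ have total size $O(W)$, regardless of the number of scales.

\begin{theorem}\label{thm:sketch}
For every nonempty $J\subseteq[n]$ there are $a_1,\dots,a_T>0$ with
\[
\sum_ta_t\le8,\qquad\sum_t\sqrt{a_t}\le11,
\]
such that $\E_A[P((Y_r)_r)]\le P((a_{t(r)})_r)$ for every multilinear polynomial $P$ with nonnegative coefficients. In particular, for every $\rho>0$,
\begin{equation}\label{eq:sketch}
\E_A\Bigl[\frac1{WT}\sum_rY_r\prod_{r'\ne r}(1+\rho^2Y_{r'})\Bigr]\le\frac8T\,e^{8\rho^2W}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\ell=|J|$, $\mu_t=2^{-t-1}\ell/W$, and $a_t=2\mu_te^{-\mu_t/2}$. It is enough to treat a monomial $P=\prod_{r\in I}Y_r$. Put $p=\sum_{r\in I}p_r\le1/2$. For positive integers $(n_r)_{r\in I}$ with sum $N\le\ell$,
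\[
\Pr[N_r=n_r\text{ for all }r\in I]
=\frac{\ell!}{(\ell-N)!}(1-p)^{\ell-N}\prod_{r\in I}\frac{p_r^{n_r}}{n_r!}
\le\prod_{r\in I}e^{-\mu_{t(r)}}\frac{(2\mu_{t(r)})^{n_r}}{n_r!}.
\]
Here we used $\ell!/(\ell-N)!\le\ell^N$ and $(1-p)^{\ell-N}\le2^Ne^{-\ell p}$. Multiply by $\prod_r4^{1-n_r}$ and sum over the $n_r$. Since $e^u-1\le ue^u$ for $u\ge0$, we get
\[
\E\prod_{r\in I}Y_r\le\prod_{r\in I}4e^{-\mu_{t(r)}}\bigl(e^{\mu_{t(r)}/2}-1\bigr)\le\prod_{r\in I}a_{t(r)} .
\]

The intervals $(\mu_t/2,\mu_t]$ are disjoint, and
\[
a_t\le4\int_{\mu_t/2}^{\mu_t}e^{-u/2}\,du,
\qquad
\sqrt{a_t}\le2\sqrt2\int_{\mu_t/2}^{\mu_t}u^{-1/2}e^{-u/4}\,du .
\]
Summing over $t$ gives $\sum_ta_t\le8$ and $\sum_t\sqrt{a_t}\le4\sqrt{2\pi}<11$. Finally, \eqref{eq:sketch} follows from $\sum_ra_{t(r)}\le8W$.
\end{proof}

Restrictions with $J=\emptyset$ give constant functions, and we ignore them below. We next explain how functions of the sketch give tests.

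\begin{lemma}\label{lem:average}
For each outcome $A$, let $\varphi_A\colon\pmo^{WT}\to[0,1]$ vanish on $A(X)$ and have mean at least $1/8$. Then $g(x)=\E_A[\varphi_A(A(x))]$ avoids $X$.
\end{lemma}

\begin{proof}
Clearly $g$ vanishes on $X$. Since $np_r\ge n^{0.03}/2$, the probability that some $B_r$ is empty is at most $WT\exp(-n^{0.03}/2)\le1/2$. If none is empty, then $A$ maps a uniform input to a uniform output, because the $B_r$ are disjoint. Hence $\E[g]\ge1/16$.
\end{proof}

Disjointness also describes the restrictions of $\varphi\circ A$. For any function $\varphi$ on $\pmo^{WT}$ and any $z\in\mathbb C^J$,
\begin{equation}\label{eq:compose}
(\varphi\circ A)_R(z)=\varphi(w),
\qquad\text{where}\quad
w_r=\prod_{j\in B_r\setminus J}y_j\prod_{j\in B_r\cap J}z_j .
\end{equation}
Indeed, both sides are multilinear in $z$, and they agree on $\pmo^J$. For a dead row, $w_r$ is a sign that does not depend on $z$.

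\section{Lower Bounds from $L_1$ Fourier Growth}

Theorem~\ref{thm:L} follows from the next proposition by a choice of parameters.

\begin{proposition}\label{prop:L}
Let $1\le W\le n^{0.95}$ be an integer, and suppose that $\log|X|\le WT/10$. There is a test $g$ that avoids $X$ and satisfies
\[
L_{1,k}(g_R)\le\rho^{-k}\cdot\frac{8\rho}{T}\,e^{8\rho^2W}
\]
for every restriction $R$, every $k\ge1$, and every $0<\rho\le1/4$.
\end{proposition}

\begin{proof}
Let $m=WT$, let $A$ be the sketch of width $W$, and define
\[
\varphi_A(u)=\frac{\dist(u,A(X))}{m},
\]
where $\dist$ is Hamming distance. By Fact~\ref{fact:far}, $\varphi_A$ has mean at least $1/8$. So $g=\E_A[\varphi_A\circ A]$ avoids $X$ by Lemma~\ref{lem:average}.

Fix $R$ and $A$. Let $\Lambda$ be the set of live rows, and let $\psi\colon\pmo^\Lambda\to[0,1]$ be $\varphi_A$ with the dead rows fixed to their values. By \eqref{eq:compose}, each $I\subseteq\Lambda$ contributes one monomial to $(\varphi_A\circ A)_R$. Its coefficient is $\pm\hat\psi(I)$ and its degree is $N_I=\sum_{r\in I}N_r$.

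Changing one row changes $\psi$ by at most $1/m$. By Parseval's identity, $\sum_{I\ni r}\hat\psi(I)^2\le1/m^2$ for each $r\in\Lambda$. Cauchy--Schwarz and \eqref{eq:Y} now give
\begin{align*}
\sum_{k\ge1}\rho^kL_{1,k}((\varphi_A\circ A)_R)
&\le\sum_{r\in\Lambda}\rho^{N_r}\sum_{I\ni r}\rho^{N_{I\setminus\{r\}}}|\hat\psi(I)|\\
&\le\frac1m\sum_{r\in\Lambda}\rho^{N_r}\prod_{r'\in\Lambda\setminus\{r\}}(1+\rho^{2N_{r'}})^{1/2}\\
&\le\frac\rho m\sum_rY_r\prod_{r'\ne r}(1+\rho^2Y_{r'}).
\end{align*}
The last expression does not involve $\varphi_A$. Average it over $A$ using \eqref{eq:sketch}, and apply the triangle inequality for $L_{1,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Let $Q=b\log(n)/\eps$, so that $h=b^2\log Q$. Put $D=\lfloor h/40\rfloor$ and $\rho=1/b$. Then $e^{16\rho^2D}\le e^{0.4\log Q}\le Q^{0.6}$. Since $Q\ge C$,
\begin{equation}\label{eq:params}
32\eps\cdot\frac{33\rho}{T}\,e^{16\rho^2D}\le32\cdot33\cdot100\cdot Q^{-0.4}\le\frac12 .
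\end{equation}
Suppose that $\log|X|\le DT/10$. Proposition~\ref{prop:L} with $W=D$ gives a test $g$ that avoids $X$ and has $L_{1,k}(32\eps g_R)\le b^k/2$ for all $R$ and $k$. Also $\log(1/\eps)\le h\le n$. By Lemma~\ref{lem:criterion}, $X$ is not a hitting set. Every hitting set therefore has $\log|X|>DT/10=\Omega(h\log n)$.
\end{proof}

\section{Lower Bounds from Absolute Fourier Sums}

Let $K=\lfloor n^{0.05}\rfloor\ge256$. We now handle sets whose logarithmic size is larger by a factor of $\log K$, with a bound on $M_k$ in place of $L_{1,k}$.

\begin{proposition}\label{prop:M}
Let $1\le D\le n^{0.9}$ be an integer, and suppose that $\log|X|\le\frac14DT\log K$. There is a test $g$ that avoids $X$ and satisfies
\[
M_k(g_R)\le\rho^{-k}\cdot\frac{33\rho}{T}\,e^{16\rho^2D}
\]
for every restriction $R$, every $k\ge1$, and every $0<\rho\le1/4$.
\end{proposition}

The proof needs two facts from linear algebra. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\tr}$ is the trace norm. Recall that $|\tr(HB)|\le\|H\|\,\|B\|_{\tr}$, that $\|uv^{\mathsf T}\|_{\tr}=\|u\|_2\|v\|_2$, and that the trace norm is multiplicative under tensor products.

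The first fact supplies an analogue, for subspaces, of normalized Hamming distance.

\begin{lemma}\label{lem:H}
Let $q\ge2$, and let $V\subseteq(\mathbb C^K)^{\otimes q}$ be a subspace of dimension at most $K^{q/4}$. There is a Hermitian operator $0\preceq H\preceq I$ with the following properties.
\begin{enumerate}
\item $H$ vanishes on $V$, and $\tr H\ge K^q/8$.
\item For each $i\in[q]$ there is an operator $H_i$ with $\|H-H_i\|\le1/q$ that is the tensor product of the identity on factor $i$ and an operator on the other factors.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j\le q$, let $V_j$ be the span of the vectors $Ov$, where $v\in V$ and $O$ acts on at most $j$ tensor factors. These subspaces increase with $j$, and $V_0=V$. Let $P_j$ be the orthogonal projection onto $V_j$, and set
\[
H=\frac1q\sum_{j=0}^{q-1}(I-P_j).
\]
Then $0\preceq H\preceq I$, and $H$ vanishes on $V$. For $j\le q/4$,
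\[
\dim V_j\le\binom qjK^{2j}\dim V\le2^qK^{3q/4}\le K^q/2 .
\]
There are at least $q/4$ such indices $j$, so $\tr H\ge K^q/8$.

Fix $i$. For $j<q$, let $V_j^i$ be the span of the vectors $Ov$, where $v\in V_j$ and $O$ acts on factor $i$ alone. Then $V_j\subseteq V_j^i\subseteq V_{j+1}$. The space $V_j^i$ is invariant under all operators on factor $i$, a family that is closed under adjoints. Its orthogonal projection $P_j^i$ therefore commutes with all of them. This means that $P_j^i$ is the identity on factor $i$ tensored with an operator on the rest. Put $H_i=\frac1q\sum_{j<q}(I-P_j^i)$. Then
\[
0\preceq H-H_i=\frac1q\sum_{j<q}(P_j^i-P_j)\preceq\frac1q\sum_{j<q}(P_{j+1}-P_j)\preceq\frac1qI .\qedhere
\]
\end{proof}

For $v\in\mathbb C^K$, define
\[
\sigma(v)=\frac1K\bigl(vv^{\mathsf T}+\diag(1-v_1^2,\dots,1-v_K^2)\bigr).
\]
Its diagonal entries equal $1/K$, so it is multilinear in $v$ and has trace $1$. For $v\in\pmo^K$ it is the projection onto the unit vector $v/\sqrt K$. Its average over $\pmo^K$ is $I/K$. The second fact says that a complex perturbation increases its trace norm only at second order.

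\begin{lemma}\label{lem:sigma}
Let $v^0\in\{-1,0,1\}^K$. Let $e\in\mathbb C^K$ be supported on the zero coordinates of $v^0$, and suppose that $\eta=\|e\|_2/\sqrt K\le1/2$. Then
\[
\|\sigma(v^0+e)\|_{\tr}\le1+2\eta^2,
\qquad
\|\sigma(v^0+e)-\sigma(v^0)\|_{\tr}\le3\eta .
\]
\end{lemma}

\begin{proof}
With $v=v^0+e$, we have $K\|\sigma(v)\|_{\tr}\le\sum_a(|v_a|^2+|1-v_a^2|)$. The summand is $1$ if $v_a^0=\pm1$, and at most $1+2|e_a|^2$ otherwise. This proves the first bound. For the second,
\[
K(\sigma(v)-\sigma(v^0))=v^0e^{\mathsf T}+e(v^0)^{\mathsf T}+ee^{\mathsf T}-\diag(e_1^2,\dots,e_K^2).
\]
The right side has trace norm at most $K(2\eta+2\eta^2)\le3K\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
Let $A$ be the sketch of width $W=DK$. Divide the rows of each scale into $D$ blocks of $K$ rows. There are $q=DT$ blocks in all. For a vector $u$ indexed by the rows, let $u^{(i)}$ be its part in block $i$. Let $V_A$ be the span of the vectors $\bigotimes_iA(x)^{(i)}$ for $x\in X$. Then $\dim V_A\le|X|\le K^{q/4}$. Take $H=H_A$ from Lemma~\ref{lem:H}, and define the multilinear polynomial
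\[
\varphi_A(u)=\tr\Bigl(H\bigotimes_{i=1}^q\sigma(u^{(i)})\Bigr).
\]
At a Boolean point $u$, this is the quadratic form of $H$ at the unit vector $\bigotimes_i(u^{(i)}/\sqrt K)$. So $\varphi_A$ takes values in $[0,1]$ on the cube and vanishes on $A(X)$. Its mean is $\tr H/K^q\ge1/8$. By Lemma~\ref{lem:average}, $g=\E_A[\varphi_A\circ A]$ avoids $X$.

Fix $R=(J,y)$ and $z\in\mathbb C^J$ with $\|z\|_\infty\le\rho$. For a fixed $A$, let $w$ and $w_0$ be the points that \eqref{eq:compose} assigns to $z$ and to $0$. Thus $w_0$ agrees with $w$ on dead rows and is zero on live rows. Let $\overline Y_i$ be the average of $Y_r$ over block $i$. By \eqref{eq:Y},
\[
\eta_i:=\frac{\|w^{(i)}-w_0^{(i)}\|_2}{\sqrt K}\le\rho\sqrt{\overline Y_i}\le\frac14 .
\]
Changing one block at a time, we have
\[
\varphi_A(w)-\varphi_A(w_0)=\sum_{i=1}^q\tr(H\Delta_i),
\]
where
\[
\Delta_i=\bigotimes_{j<i}\sigma(w^{(j)})\otimes\bigl(\sigma(w^{(i)})-\sigma(w_0^{(i)})\bigr)\otimes\bigotimes_{j>i}\sigma(w_0^{(j)}).
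\]
Factor $i$ of $\Delta_i$ has trace zero, so $\tr(H_i\Delta_i)=0$. We may therefore replace $H$ by $H-H_i$ in the $i$-th term. Lemmas~\ref{lem:H} and~\ref{lem:sigma} give
\begin{equation}\label{eq:telescope}
|\varphi_A(w)-\varphi_A(w_0)|\le\frac{3\rho}q\sum_{i=1}^q\sqrt{\overline Y_i}\prod_{j\ne i}(1+2\rho^2\overline Y_j).
\end{equation}

Let $\alpha_i=a_t$, where $t$ is the scale of block $i$ and $a_t$ is given by Theorem~\ref{thm:sketch}. In \eqref{eq:telescope}, apply the inequality
\[
\sqrt{\overline Y_i}\le\frac12\Bigl(\frac{\overline Y_i}{\sqrt{\alpha_i}}+\sqrt{\alpha_i}\Bigr).
\]
The result is a polynomial in the $Y_r$ with nonnegative coefficients. It is multilinear because the blocks are disjoint. Theorem~\ref{thm:sketch} therefore gives
\[
|g_R(z)-g_R(0)|\le\frac{3\rho}q\Bigl(\sum_i\sqrt{\alpha_i}\Bigr)\exp\Bigl(2\rho^2\sum_j\alpha_j\Bigr)
\le\frac{3\rho}{DT}\cdot11D\cdot e^{16\rho^2D}.
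\]
The proposition follows from \eqref{eq:cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Take $D=\lfloor h/40\rfloor$ and $\rho=1/b$ as before. Suppose that $\log|X|\le\frac14DT\log K$. By Proposition~\ref{prop:M} and \eqref{eq:params}, some test $g$ avoids $X$ and has $M_k(32\eps g_R)\le b^k/2$ for all $R$ and $k$. By Lemma~\ref{lem:criterion}, $X$ is not a hitting set. Since $DT\log K=\Omega(h\log^2n)$, the theorem follows.
\end{proof}

\section{Lower Bounds from a Single Level}\label{sec:single}

For Theorem~\ref{thm:single} we replace Hamming distance by a function whose second derivatives are also small.

\begin{proposition}\label{prop:smooth}
There is an absolute constant $C_0\ge1$ with the following property. Let $m\ge32$, and let $Z\subseteq\pmo^m$ be nonempty with $\log|Z|\le m/10$. Then there is a function $\varphi\colon\pmo^m\to[0,1]$ that vanishes on $Z$ and has mean at least $1/8$. Moreover, every restriction $\psi$ of $\varphi$, with free set $\Lambda$, satisfies
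\begin{equation}\label{eq:smooth}
|\hat\psi(\{r\})|\le\frac{C_0}m,
\qquad
|\psi_{\ge2}(w)|\le\frac{C_0}m\,\|w\|_2^2\prod_{r'\in\Lambda}(1+|w_{r'}|^2)^{1/2}
\end{equation}
for all $r\in\Lambda$ and $w\in\mathbb C^\Lambda$.
\end{proposition}

\subsection{Smoothing the Distance Function}

Let $d_1(y,Z)$ be the $\ell_1$ distance from $y\in\mathbb R^m$ to $Z$, and put
\[
F_0(y)=\min\Bigl\{1,\ \max\Bigl\{0,\ \frac{d_1(y,Z)}m-\frac18\Bigr\}\Bigr\}.
\]
The following is the regularization of \cite{LL}, in the form we need.

\begin{lemma}\label{lem:LL}
There is a smooth $F\colon\mathbb R^m\to[0,1]$ such that, everywhere,
\[
|\partial_rF|\le\frac1m\ \text{ for all }r,\qquad\|\nabla^2F\|\le\frac{16}m,\qquad F\ge F_0-\frac1{16}-\frac1m,
\]
and $F(y)=0$ whenever $d_1(y,Z)\le m/8-1$.
\end{lemma}

\begin{proof}
Let $a=4/m$, and define
\[
F_1(y)=\inf_v\bigl(F_0(v)+a\|y-v\|_2^2\bigr),
\qquad
F_2(y)=\sup_v\bigl(F_1(v)-2a\|y-v\|_2^2\bigr).
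\]
The function $F_0$ is $(1/m)$-Lipschitz in $\ell_1$. So are $F_1$ and $F_2$, as one sees by substituting $v=y+v'$. In $\ell_2$, the function $F_0$ is $m^{-1/2}$-Lipschitz, which gives $F_1\ge F_0-1/(4am)=F_0-1/16$. Also $0\le F_1\le F_2\le F_0$. The last of these inequalities holds because $F_1(v)\le F_0(y)+a\|y-v\|_2^2$ for every $v$.

The function $F_2(y)+2a\|y\|_2^2$ is a supremum of affine functions, so it is convex. Similarly, $F_1(v)-a\|v\|_2^2$ is concave. Furthermore,
\[
F_2(y)-2a\|y\|_2^2=\sup_v\Bigl(\bigl(F_1(v)-a\|v\|_2^2\bigr)-a\|v-2y\|_2^2\Bigr).
\]
The expression under the supremum is jointly concave in $(v,y)$, so the left side is concave in $y$.

Let $F$ be the convolution of $F_2$ with a smooth probability density supported in the $\ell_1$ unit ball. Convolution preserves the range, the Lipschitz bound, and the convexity and concavity just shown. Hence $\|\nabla^2F\|\le4a$. It changes values by at most $1/m$. Finally, $F(y)=0$ if $F_0$ vanishes on the $\ell_1$ unit ball around $y$.
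\end{proof}

A bound on the Hessian does not directly control discrete second differences, because different pairs of coordinates span different faces of the cube. We get around this by adding noise under which a discrete derivative is exactly an average of a continuous one.

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $\theta=1/32$. Given $u\in\pmo^m$, form $\tilde u$ by replacing each coordinate, independently with probability $\theta$, by a uniform point of $(-1,1)$. Define $\varphi_0(u)=\E[F(\tilde u)]$. Let $\varphi$ equal $\varphi_0$ outside $Z$ and $0$ on $Z$.

\medskip\noindent\emph{Values.}
The displacement $\|\tilde u-u\|_1$ has mean $m/32$ and variance at most $m/8$. If $u$ has Hamming distance more than $m/4$ from $Z$, then $F_0(u)\ge3/8$, and so
\[
\varphi(u)\ge\frac38-\frac1{32}-\frac1{16}-\frac1m\ge\frac14 .
\]
By Fact~\ref{fact:far}, $\E[\varphi]\ge1/8$. If $u\in Z$, then $F(\tilde u)\ne0$ requires a displacement above $m/8-1\ge m/16$. By Chebyshev's inequality, $\varphi_0(u)\le128/m$. Thus $|\varphi-\varphi_0|\le128/m$ on the whole cube. It suffices to prove \eqref{eq:smooth} separately for $\varphi-\varphi_0$ and for $\varphi_0$.

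\medskip\noindent\emph{The correction.}
A restriction $\psi$ of $\varphi-\varphi_0$ has $\sum_I\hat\psi(I)^2\le(128/m)^2$. This gives the first bound in \eqref{eq:smooth}. The second follows from Cauchy--Schwarz and
\[
\sum_{|I|\ge2}|w^I|^2\le\|w\|_2^4\prod_{r\in\Lambda}(1+|w_r|^2).
\]

\medskip\noindent\emph{The main term.}
Let $\lambda$ be the uniform probability measure on $(-1,1)$. For $s\in\mathbb C$, define the complex measure
\[
\nu_s=\theta\lambda+(1-\theta)\Bigl(\frac{1+s}2\,\delta_1+\frac{1-s}2\,\delta_{-1}\Bigr).
\]
Its total variation is at most $(1+|s|^2)^{1/2}$, and it is a probability measure for $s\in[-1,1]$. For any smooth function $\Phi$ of one variable,
\begin{equation}\label{eq:derivative}
\frac d{ds}\int\Phi\,d\nu_s=(1-\theta)\,\frac{\Phi(1)-\Phi(-1)}2
=\frac{1-\theta}\theta\int\Phi'(y)\,\mathbf 1_{\{|y|<1\}}\,d\nu_s(y).
\end{equation}

Let $\psi$ be a restriction of $\varphi_0$ with free set $\Lambda$ and fixed values $u_r$ for $r\notin\Lambda$. By multilinearity, for $w\in\mathbb C^\Lambda$,
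\[
\psi(w)=\int F\,d\nu_w,
\qquad\text{where}\quad
\nu_w=\bigotimes_{r\in\Lambda}\nu_{w_r}\otimes\bigotimes_{r\notin\Lambda}\nu_{u_r}.
\]
The first equality in \eqref{eq:derivative} gives $|\hat\psi(\{r\})|=|\partial_r\psi(0)|\le1/m$. Now apply the second equality in two distinct coordinates. Writing $\xi_r=\mathbf 1_{\{|y_r|<1\}}$, we get for $\tau\in[0,1]$
\[
\frac{d^2}{d\tau^2}\psi(\tau w)=31^2\int\sum_{\substack{r,r'\in\Lambda\\r\ne r'}}(\xi_rw_r)(\xi_{r'}w_{r'})\,\partial_r\partial_{r'}F(y)\,d\nu_{\tau w}(y).
\]
The Hessian of $F$ with its diagonal removed has operator norm at most $32/m$. So the integrand has absolute value at most $32\|w\|_2^2/m$. The measure $\nu_{\tau w}$ has total variation at most $\prod_{r\in\Lambda}(1+|w_r|^2)^{1/2}$. Since
\[
\psi_{\ge2}(w)=\int_0^1(1-\tau)\,\frac{d^2}{d\tau^2}\psi(\tau w)\,d\tau,
\]
the second bound in \eqref{eq:smooth} follows.
\end{proof}

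\subsection{From Smooth Functions to Hard Tests}

\begin{proof}[Proof of Theorem~\ref{thm:single}, part 1]
Suppose that $\log|X|\le n/10$. Apply Proposition~\ref{prop:smooth} with $m=n$ and $Z=X$. The resulting $\varphi$ avoids $X$. Let $\psi$ be a restriction of $\varphi$, and let $x$ be a sign vector on its free variables. Take $w=\zeta x$ in \eqref{eq:smooth}, divide by $|\zeta|^2$, and let $\zeta\to0$. This gives $|\psi_2(x)|\le C_0$. Hence $M_2(\psi)\le C_0\le b^2/2$. By Lemma~\ref{lem:criterion}, $X$ is not a $(1/32)$-hitting set, and so it is not an $\eps$-hitting set for any $\eps\le1/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}, part 2]
Let $c\in(0,1)$ be a small absolute constant, chosen below and independent of $C$. Set
\[
Q=\frac{b^k\log n}\eps,\qquad\rho=\frac1{c\,Q^{1/(k-2)}},\qquad W=\lfloor k/\rho^2\rfloor=\lfloor c^2h_k\rfloor .
\]
Since $Q^{1/(k-2)}\ge b\ge C$, we have $\rho\le1/4$ and $48\le W\le n^{0.9}$. Put $m=WT$, and suppose that $\log|X|\le m/10$. Let $A$ be the sketch of width $W$, and let $\varphi_A$ be given by Proposition~\ref{prop:smooth} for $Z=A(X)$. By Lemma~\ref{lem:average}, $g=\E_A[\varphi_A\circ A]$ avoids $X$.

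Fix $R=(J,y)$, an outcome $A$, and $x\in\pmo^J$. Let $\psi$ be $\varphi_A$ with the dead rows fixed. By \eqref{eq:compose},
\[
(\varphi_A\circ A)_R(\zeta x)=\psi(0)+\psi_1(w)+\psi_{\ge2}(w),
\]
where $w_r=\pm\zeta^{N_r}$ on the live rows. We bound the absolute value of the coefficient of $\zeta^k$. The term $\psi_1(w)$ contributes at most
\[
\frac{C_0}m\,|\{r:N_r=k\}|\le\frac{C_0}m\,4^{k-1}\sum_rY_r\le\frac{4C_0}m\,\rho^{2-k}\sum_rY_r .
\]
For $\psi_{\ge2}(w)$, use Cauchy's estimate on the circle $|\zeta|=\rho$, together with \eqref{eq:smooth} and \eqref{eq:Y}. This term contributes at most
\[
\frac{C_0}m\,\rho^{2-k}\sum_rY_r\prod_{r'}(1+\rho^2Y_{r'})^{1/2}
\le\frac{2C_0}m\,\rho^{2-k}\sum_rY_r\prod_{r'\ne r}(1+\rho^2Y_{r'}).
\]
Add the two bounds and average over $A$. By \eqref{eq:sketch} and $\rho^2W\le k$,
\[
M_k(g_R)\le\frac{48C_0}T\,\rho^{2-k}e^{8k}.
\]
We have $\rho^{2-k}=c^{k-2}Q$, and $8k\le24(k-2)$ because $k\ge3$. Hence
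\[
M_k(32\eps g_R)\le32\cdot48\cdot100\,C_0\,(ce^{24})^{k-2}\,b^k\le b^k/2
\]
for a suitable $c$ that does not depend on $k$. Also $\log(1/\eps)\le2\ln Q\le h_k\le n$. By Lemma~\ref{lem:criterion}, $X$ is not a hitting set. Every hitting set therefore has $\log|X|>WT/10=\Omega(h_k\log n)$.
\end{proof}

\section{Discussion and Open Questions}

For error at least $1/\mathrm{poly}(n)$, we have determined up to a constant factor the seed length implied by bounds on $L_{1,k}$, or on $M_k$, at all levels. In both cases the polarizing random walk attains it. Shorter seeds for a specific class require either better Fourier bounds or some further property of the class.

Two gaps remain in our results. For a single fixed level $k\ge3$, the optimal seed length lies between $\Omega(h_k\log n)$ and $O(h_k\log^2n)$. We do not know whether the smoothing of Section~\ref{sec:single} can be combined with the tensor construction of Proposition~\ref{prop:M}. Also, for $b<4\sqrt{\log n}$ our hard tests are real-valued. Independent rounding creates small subcubes on which the function is essentially arbitrary, so Boolean tests with constant $b$ would need a different construction.

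Finally, our tests are tailored to the set $X$ and are not claimed to have low degree or small circuits. In particular, we do not settle whether $\mathbb F_2$-polynomials of degree $d$ satisfy $L_{1,k}\le O(d)^k$; see \cite{CHHL,CHLT}. Theorems~\ref{thm:L} and~\ref{thm:M} determine exactly what such a bound would add, on its own, to the generator of \cite{CHLLTV}.

\end{document}
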